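# An explicit solution of Krein's inverse problem for strings, and excursions from an exit boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a variational formula that recovers an arbitrary Krein string, with a regular or an entrance-type left end, from its spectral measure. The proof is elementary and does not use de Branges' theory. From the formula we obtain a characterization of all spectral measures of entrance-type strings, which answers a question of Kotani, and a necessary and sufficient condition for continuity of the inverse map. We also obtain a comparison principle and quantitative stability estimates. In probabilistic terms, the formula expresses the speed measure of a diffusion through the lifetime law of its excursions from a regular or exit boundary.

## 1. Introduction

### 1.1 Setting

A *string* is a nondecreasing right-continuous function $m:\mathbb R\to[0,\infty]$ with the following properties. Put $\ell=\sup\{x:m(x)<\infty\}$. Then $m\not\equiv0$ on $(-\infty,\ell)$, and
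$$M(x):=\int_{-\infty}^x m(y)\,dy<\infty\qquad(x<\ell).$$
These are Kotani's strings of entrance type. We identify strings that differ by a translation, and regard $dm$ as a measure on $(-\infty,\ell)$. Krein's *regular* strings are those that vanish on a left half-line.

Let $\varphi(x,\lambda)$ be the solution of
$$\varphi(x,\lambda)=1-\lambda\int_{(-\infty,x]}(x-y)\varphi(y,\lambda)\,dm(y).$$
The *spectral measure* of $m$ is the nonzero Radon measure $\sigma$ on $[0,\infty)$ determined by
$$\varphi(x,-q)^2\int_x^\ell\frac{dy}{\varphi(y,-q)^2}=\int\frac{\varphi(x,\lambda)^2}{\lambda+q}\,\sigma(d\lambda)\qquad(x<\ell,\ q>0).\tag{1}$$
The inverse problem is to find $m$ from $\sigma$.

By duality, these strings also describe diffusions with an exit boundary. Fitzsimmons and Yano [FY] constructed excursion measures for that class by time change and proved a convergence theorem for them. As they explain, converse limit theorems rest on the inverse spectral theory, which was complete only for smaller classes.

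### 1.2 What was known

* **Regular strings.** These correspond bijectively to the nonzero measures with $\int(1+\lambda)^{-1}d\sigma<\infty$ (Krein [Kr]). The proof of uniqueness [DM] uses de Branges' ordering theorem [dB]. Kasahara [Ka] proved that the correspondence is bicontinuous.
* **Entrance type.** Kotani [K1] proved uniqueness, again by an ordering theorem, and existence for $\sigma$ of polynomial growth. He proved bicontinuity in the limit circle case [K2]. In [K3, Theorem 3] he proved inverse continuity under a uniform bound on Laplace transforms; that theorem also gives existence when $\int e^{-t\lambda}d\sigma<\infty$ for all $t>0$. Eckhardt [E] treated strings with trace class resolvent. Of the set $\mathcal S$ of all spectral measures, Kotani writes: "Any suitable characterization of $\mathcal S$ is not known yet" [K3, §2]. He names this as the obstacle to a general inverse continuity theorem [K3, §3].
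* **Reconstruction.** Explicit methods cover special classes. They include continued fractions [GK, To], integral equations of Gelfand–Levitan type for smooth strings, and methods for Paley–Wiener sampling measures [MP]. Tourigny [To, §1.2] notes that there is "no known systematic procedure for solving Krein's inverse problem in its full generality".

### 1.3 Results

Put $T=M(\ell-)\in(0,\infty]$. Define the *profile* of the string by
$$\mu(t)=m(M^{-1}(t))\quad(0<t<T),\qquad \mu(t)=\infty\quad(t\ge T).$$
Since $M'=m$, the string is recovered from its profile by
$$x(t)=\int_{t_0}^t\frac{dr}{\mu(r)},\qquad m(x(t))=\mu(t),\qquad \ell=x(T-),\tag{2}$$
with $m=0$ to the left of $x(0+)$. Here $t_0\in(0,T)$ is arbitrary. Thus strings correspond bijectively to the nondecreasing right-continuous functions $\mu:(0,\infty)\to(0,\infty]$ with $\mu\not\equiv\infty$.

Set
$$V(s)=2\int_0^s(s-t)\mu(t)\,dt.$$
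By Fubini's theorem, $V(s)=\int(s-M)_+^2\,dm$ for $s<T$.

Let $\mathcal L$ be the Laguerre class of entire functions
$$F(\lambda)=e^{-a\lambda}\prod_{k\ge1}(1-t_k\lambda),\qquad a,t_k\ge0,\qquad \tau(F):=a+\sum_kt_k<\infty .$$
For any nonzero Radon measure $\sigma$ on $[0,\infty)$, define
$$W_\sigma(s)=\sup_{F\in\mathcal L}\ \frac{(s-\tau(F))_+^2}{\int F^2\,d\sigma}.$$
We use the conventions $0/0=c/\infty=0$ and $c/0=\infty$ for $c>0$.

**Theorem 1 (inversion formula).** *For every string and every $s>0$,*
$$\boxed{\;2\int_0^s(s-t)\,\mu(t)\,dt=\sup_{F\in\mathcal L}\ \frac{(s-\tau(F))_+^2}{\int F^2\,d\sigma}\;}\tag{3}$$
*Hence $T=\sup\{s:W_\sigma(s)<\infty\}$, the profile on $(0,T)$ is $\mu=\frac12W_\sigma''$ (right derivative), and the string is given by (2). For $s<T$ the supremum is attained at a function with $a=0$.*

For example, $m(x)=x_+$ has $\sigma(d\lambda)=d\lambda/(\pi\sqrt\lambda)$. Both sides of (3) equal $\frac{8\sqrt2}{15}s^{5/2}$, and the supremum is attained at $3(\sin k-k\cos k)/k^3$ with $k=\sqrt{2s\lambda}$.

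The uniqueness theorems of Krein, de Branges and Kotani for strings follow from (3). They are not used in its proof.

**Theorem 2 (all spectral measures).** *For a nonzero Radon measure $\sigma$ on $[0,\infty)$ the following are equivalent.*

1. *$\sigma$ is the spectral measure of a string.*
2. *There is a finite or infinite sequence $\lambda_k>0$ with*
$$\sum_k\frac1{\lambda_k}<\infty\qquad\text{and}\qquad\int\prod_k\Big(1-\frac\lambda{\lambda_k}\Big)^2\sigma(d\lambda)<\infty .$$
3. *$W_\sigma(s)>0$ for all $s>0$.*

We write $m_n\to m$ if $\mu_n\to\mu$ in $[0,\infty]$ at every continuity point of $\mu$.

**Theorem 3 (continuity).** *Let $m_n$ be strings with spectral measures $\sigma_n$, and let $\sigma\neq0$ be a Radon measure on $[0,\infty)$. Then $m_n$ converges to a string with spectral measure $\sigma$ if and only if $\sigma_n\to\sigma$ vaguely and the following condition holds:*

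**(T)** *for every $\varepsilon>0$ there are $F_n\in\mathcal L$ with $\tau(F_n)\le\varepsilon$ and $\limsup_n\int F_n^2\,d\sigma_n<\infty$.*

Section 6 gives the comparison principle and the stability estimates. Section 7 applies the results to excursion measures.

## 2. Preliminaries

We write $\|F\|^2=\int F^2d\sigma$. The class $\mathcal L$ has the following properties.

* **(L1)** We have $\tau(F)=-F'(0)$, $\tau(FG)=\tau(F)+\tau(G)$ and $|F(z)|\le e^{\tau(F)|z|}$. Also $F(\lambda)\ge1-\tau(F)\lambda$ for $0\le\lambda\le1/\tau(F)$.
* **(L2)** We have $\prod_k(1+t_k\lambda)=e^{o(\lambda)}$ as $\lambda\to+\infty$. Hence $e^{-\varepsilon\lambda}F(\lambda)\to0$ for every $\varepsilon>0$.
* **(L3)** The class $\mathcal L$ is the closure of the set of its polynomials under locally uniform convergence (Laguerre; see [L, Ch. VIII]). By (L1) and Montel's theorem, each set $\{F:\tau(F)\le c\}$ is compact.

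We use three facts from the *direct* spectral theory, all found in [K3, §§2–3].

* **(D1)** The function $\varphi(x,\cdot)$ is entire of minimal exponential type, and $|\varphi(x,\lambda)|\le e^{|\lambda|M(x)}$. Its expansion at $0$ is $1-\lambda M(x)+O(\lambda^2)$. For $q>0$, the function $\varphi(\cdot,-q)$ is positive and nondecreasing.
* **(D2)** If $f\in L^2(dm)$ vanishes near $\ell$ and $\hat f(\lambda)=\int f\,\varphi(\cdot,\lambda)\,dm$, then $\int f^2dm=\|\hat f\|^2$.
* **(D3)** Suppose that $m_n(x)\to m(x)$ at the continuity points of $m$, and that $\lim_{x\to-\infty}\sup_nM_n(x)=0$. Then $\varphi_n\to\varphi$ locally uniformly on $(-\infty,\ell)\times\mathbb C$, and $\sigma_n\to\sigma$ vaguely. This is [K3, Theorem 2] and its proof.

**Lemma 4.** *If $m_n\to m$, then suitable translates satisfy the hypotheses of (D3), and $M_n\to M$ locally uniformly on $(-\infty,\ell)$. Moreover, $V_n(s)\to V(s)$ for $s<T$.*

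*Proof.* Clearly $\liminf T_n\ge T$. For large $n$, position the strings by (2) with a common $t_0\in(0,T)$. By bounded convergence, $x_n(t)\to x(t)$ for all $t>0$, where $1/\infty=0$.

Passing to inverse functions gives $M_n\to M$ on $(-\infty,\ell)$ and $M_n\to\infty$ on $(\ell,\infty)$. By convexity, the first convergence is locally uniform, and $m_n(x)\to m(x)$ at continuity points. Since the $M_n$ are monotone and $M(-\infty)=0$, the second hypothesis of (D3) also holds. The last assertion follows by bounded convergence. ∎

## 3. Finite strings

A string is *finite* if it consists of masses $w_0,\dots,w_{d-1}>0$ at points $x_0<\dots<x_{d-1}$, and $x_d:=\ell<\infty$. Put $l_j=x_{j+1}-x_j$ and $M_j=M(x_j)$, so that $0=M_0<\dots<M_d=T$.

For $f=(f_0,\dots,f_d)$ and $0\le j<d$, let
$$(\mathcal Af)_j=\frac1{w_j}\Big(\frac{f_j-f_{j-1}}{l_{j-1}}-\frac{f_{j+1}-f_j}{l_j}\Big),$$
where the first quotient is omitted for $j=0$. Then $\mathcal A1=0$ and $\mathcal AM=-1$. Write $\langle f,g\rangle=\sum_{j<d}f_jg_jw_j$.

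We recall Stieltjes' finite-dimensional theory [GK, Supplement II]. The function $\varphi(x_j,\cdot)$ is a polynomial of degree $j$ whose leading coefficient has sign $(-1)^j$. The measure $\sigma$ has $d$ atoms, located in $(0,\infty)$ at the zeros of $\chi:=\varphi(\ell,\cdot)$. Thus
$$\chi\in\mathcal L,\qquad\tau(\chi)=T,\qquad\|\chi\|=0.\tag{4}$$
Every nonzero finitely supported measure on $(0,\infty)$ is the spectral measure of a finite string.

For $r<d$, the map $f\mapsto\hat f$ is a bijection from the vectors supported in $\{0,\dots,r\}$ onto the polynomials of degree at most $r$. If $f_d=g_d=0$, then
$$\langle f,g\rangle=\int\hat f\hat g\,d\sigma,\quad\langle\mathcal Af,g\rangle=\int\lambda\hat f\hat g\,d\sigma,\quad\hat f(0)=\langle f,1\rangle,\quad-\hat f'(0)=\langle f,M\rangle.\tag{5}$$

For any string, finite or not, and for $0<s<T$, define
$$H_s(\lambda)=\int(s-M(x))_+\,\varphi(x,\lambda)\,dm(x),\qquad E_s=H_s/H_s(0).$$

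The next proposition is the core of the paper. A maximizer in (3) has simple zeros, and this makes the nonlinear optimality conditions equivalent to a linear equation on the string.

**Proposition 5.** *For a finite string and $0<s<T$, we have $E_s\in\mathcal L$, and*
$$(s-\tau(F))_+^2\le V(s)\,\|F\|^2\qquad\text{for all }F\in\mathcal L.\tag{6}$$

*Proof.* Fix $K\ge d$. On the simplex $\{t\in[0,\infty)^K:\sum t_k\le s\}$ consider
$$R(t)=\frac{s-\sum_kt_k}{\big\|\prod_k(1-t_k\lambda)\big\|}.$$
The denominator never vanishes. Otherwise the product would vanish at all zeros of $\chi$, which forces $\sum t_k\ge T>s$. So $R$ attains its maximum, and the maximum is positive.

Let $t$ be a maximizer, and put
$$F=\prod_k(1-t_k\lambda),\qquad\tau=\sum_kt_k<s,\qquad\gamma=\frac{\|F\|^2}{s-\tau},\qquad Q_k=\frac F{1-t_k\lambda}.$$
Differentiating $\log R$ with respect to $t_k$ gives
$$\int\lambda FQ_k\,d\sigma=\gamma\quad\text{if }t_k>0,\qquad\qquad\int\lambda F^2d\sigma\le\gamma\quad\text{if some }t_k=0.\tag{7}$$

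*Step 1: the positive $t_k$ are distinct.* Suppose $t_1=t_2=u>0$, and write $F=(1-u\lambda)^2G$. Replace $(t_1,t_2)$ by $(u+h,u-h)$. This preserves $\tau$ and changes $F$ into $F-h^2\lambda^2G$. The squared norm becomes
$$\|F\|^2-2h^2\int\lambda^2(1-u\lambda)^2G^2\,d\sigma+O(h^4).$$
The integral is positive, because $\|F\|>0$ and $\sigma$ is carried by $(0,\infty)$. This contradicts maximality.

*Step 2: linearization.* Let $r=\deg F$. By Step 1, the $r$ polynomials $Q_k$ with $t_k>0$ are, up to scaling, a Lagrange basis of the polynomials of degree less than $r$. Each has $Q_k(0)=1$. So (7) gives
$$\int\lambda FQ\,d\sigma=\gamma\,Q(0)\qquad\text{whenever }\deg Q<r.\tag{8}$$

*Step 3: $r<d$.* If $r\ge d$, we may take $Q=(\chi-F)/\lambda$ in (8). By (4), this gives $-\|F\|^2=\gamma(\tau-T)$. That means $s=T$, a contradiction. Hence $r<d\le K$. In particular some $t_k$ vanishes, and the inequality in (7) holds.

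*Step 4: identification of $F$.* Write $F=\hat f$ with $f$ supported in $\{0,\dots,r\}$. Comparing leading coefficients gives $f_r>0$. By (5), $\langle f,1\rangle=1$ and $\langle f,M\rangle=\tau$.

By (5) and (8), $(\mathcal Af)_j=\gamma$ for $j<r$. So $\mathcal A(f+\gamma M)$ vanishes for $j<r$, and there is a constant $c$ such that $f_j=\gamma(c-M_j)$ for $j\le r$. Then
$$\|F\|^2=\langle f,f\rangle=\gamma(c-\tau),$$
so $c=s$. Since $f_r>0$, we get $M_r<s$.

The vector $f$ agrees with $\gamma(s-M)$ up to index $r$, while $f_{r+1}=0$. Therefore
$$(\mathcal Af)_r=\gamma+\frac{\gamma(s-M_{r+1})}{w_rl_r}.$$
The inequality in (7) now reads
$$\gamma\ge\langle\mathcal Af,f\rangle=\gamma+\frac{\gamma f_r(s-M_{r+1})}{l_r}.$$
Hence $s\le M_{r+1}$, and so $f=\gamma(s-M)_+$.

It follows that $E_s=F\in\mathcal L$, and that $\max R^2=\|F\|^2/\gamma^2=V(s)$. Since $K\ge d$ was arbitrary, (6) holds for all polynomials in $\mathcal L$. As $\sigma$ has finite support, (L3) extends it to all of $\mathcal L$. ∎

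## 4. Proof of Theorem 1

Choose finite numbers $T_n<T$ increasing to $T$, and partitions $0=r_0<\dots<r_p=T_n$ whose mesh tends to $0$. Let $\mu_n=\mu(r_{j+1})$ on $[r_j,r_{j+1})$, and let $\mu_n=\infty$ on $[T_n,\infty)$. These are the profiles of finite strings $m_n\to m$. Position them as in Lemma 4.

**Lower bound for $s<T$.** Choose a continuity point $b<\ell$ of $m$ with $M(b)>s$. On $(-\infty,b]$ the finite measures $dm_n$ converge weakly to $dm$. The integrands $(s-M_n)_+\varphi_n(\cdot,\lambda)$ converge locally uniformly and are bounded by $se^{|\lambda|s}$. Hence $H_{n,s}\to H_s$ pointwise, and locally uniformly by Vitali's theorem. By Proposition 5 and (L3), $E_s\in\mathcal L$.

By (D1) and (D2),
$$sH_s(0)+H_s'(0)=V(s)=\|H_s\|^2.\tag{9}$$
Therefore $s-\tau(E_s)=V(s)/H_s(0)>0$, and
$$\frac{(s-\tau(E_s))^2}{\|E_s\|^2}=V(s).$$
Let $e^{-a\lambda}$ be the exponential factor of $E_s$. By (D1),
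$$e^{aq}\le E_s(-q)\le\varphi(b,-q)=e^{o(q)}\qquad(q\to\infty),$$
so $a=0$.

**Upper bound for $s<T$.** Let $F\in\mathcal L$ with $\|F\|<\infty$. Vague convergence does not control $\int F^2d\sigma_n$, so we damp $F$ using the extremal functions of the approximating strings.

Fix $0<\varepsilon<T$. For large $n$, apply (6) for $m_n$ to the function $Fe^{-\varepsilon\lambda}E_{n,\varepsilon}\in\mathcal L$. Since $\tau(E_{n,\varepsilon})<\varepsilon$, we get
$$(s-\tau(F)-2\varepsilon)_+^2\le V_n(s)\int F^2e^{-2\varepsilon\lambda}\,E_{n,\varepsilon}^2\,d\sigma_n.\tag{10}$$
The measures $E_{n,\varepsilon}^2\,\sigma_n$ converge vaguely to $E_\varepsilon^2\,\sigma$. Their total masses $V_n(\varepsilon)/H_{n,\varepsilon}(0)^2$ are bounded. By (L2), the continuous function $F^2e^{-2\varepsilon\lambda}$ vanishes at $+\infty$. So the integral in (10) converges to
$$\int F^2\,(e^{-\varepsilon\lambda}E_\varepsilon)^2\,d\sigma .$$
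This is at most $\|F\|^2$, because $|E_\varepsilon(\lambda)|\le e^{\varepsilon\lambda}$ by (L1). Letting $n\to\infty$ and then $\varepsilon\to0$ gives (6) for $m$. Thus $W_\sigma=V$ on $(0,T)$.

**The case $s\ge T$, with $T<\infty$.** Both $V$ and $W_\sigma$ are nondecreasing and left-continuous, so they agree at $T$.

By (L3), a subsequence of the polynomials $\chi_n$ from (4) converges to some $\chi\in\mathcal L$ with $\tau(\chi)=T$. Since $\chi_n^2\sigma_n=0$, vague convergence gives $\chi^2\sigma=0$. Hence $W_\sigma(s)=\infty=V(s)$ for $s>T$. ∎

## 5. Proofs of Theorems 3 and 2

**Proof of Theorem 3.** Suppose $m_n\to m$. Lemma 4 gives vague convergence of the spectral measures. For $\varepsilon<T$, Theorem 1 gives $W_{\sigma_n}(\varepsilon)=V_n(\varepsilon)\to V(\varepsilon)>0$. So for large $n$ there are $F_n\in\mathcal L$ with $\tau(F_n)<\varepsilon$ and $\int F_n^2d\sigma_n\le2\varepsilon^2/V(\varepsilon)$. This proves (T).

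Conversely, assume vague convergence and (T). By Helly's theorem, every subsequence has a further subsequence along which $\mu_n$ converges, at continuity points, to a nondecreasing right-continuous function $\mu:(0,\infty)\to[0,\infty]$. We check that $\mu$ is a profile. By Theorem 1,
$$\tfrac14s^2\mu_n(s/2)\le W_{\sigma_n}(s)\le s^2\mu_n(s).\tag{11}$$

Condition (T) with $\varepsilon=s/2$ gives $\liminf W_{\sigma_n}(s)>0$ for every $s>0$. By (11), $\mu>0$ everywhere.

Next choose $\Lambda$ with $\sigma([0,\Lambda))>0$, and let $s=1/(2\Lambda)$. By (L1), every $F\in\mathcal L$ with $\tau(F)\le s$ satisfies $F\ge\frac12$ on $[0,\Lambda]$. Hence $W_{\sigma_n}(s)\le4s^2/\sigma_n([0,\Lambda))$, which is bounded for large $n$. By (11), $\mu\not\equiv\infty$.

So $\mu$ is the profile of a string $m$, and by Lemma 4 its spectral measure is $\sigma$. By Theorem 1, $m$ does not depend on the subsequence. Therefore $m_n\to m$. ∎

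**Proof of Theorem 2.**

(1)⇒(2). Take the zeros of $E_s$ for any $s<T$.

(2)⇒(3). Delete finitely many factors from the product. This does not increase its modulus for large $\lambda$, and $\sigma$ is locally finite, so the product stays in $L^2(\sigma)$. In this way $\tau$ can be made arbitrarily small.

(3)⇒(1). Choose $G_j\in\mathcal L\cap L^2(\sigma)$ with $\tau(G_j)<1/j$. Divide $[0,n]$ into intervals of length at most $1/n$, and move the $\sigma$-mass of each interval to its right endpoint. Call the resulting measure $\sigma_n$. If the division is fine enough, then
$$\int G_j^2\,d\sigma_n\le\int G_j^2\,d\sigma+1\qquad(j\le n).$$
For large $n$, $\sigma_n$ is the spectral measure of a finite string. Moreover $\sigma_n\to\sigma$ vaguely, and (T) holds. Theorem 3 finishes the proof. ∎

**Remarks.**

(a) Every nonzero measure dominated by a spectral measure is a spectral measure. So is the sum of two spectral measures: test with $F_1F_2e^{-\varepsilon\lambda}$ and use (L2). For example, one may start from a measure with finite Laplace transform and add atoms of arbitrary sizes along any sequence with $\sum1/\lambda_k<\infty$.

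(b) Condition (T) cannot be dropped. We have $\sum_{k=n}^{2n}1/k>\frac12$, so no $F\in\mathcal L$ with $\tau(F)\le\frac12$ vanishes at all of $n,\dots,2n$. By compactness,
$$c_n:=\min_{\tau(F)\le1/2}\ \sum_{k=n}^{2n}F(k)^2>0.$$
The spectral measures $\delta_0+(n/c_n)\sum_{k=n}^{2n}\delta_k$ converge vaguely to $\delta_0$, but they violate (T).

## 6. Comparison and stability

The following is immediate from (3).

**Corollary 6 (comparison).** *Let two strings have spectral measures $\sigma_1,\sigma_2$. If $\sigma_1\le c\,\sigma_2$, then $V_2\le c\,V_1$. The string with spectral measure $\sigma_1+\sigma_2$ satisfies $1/V\ge1/V_1+1/V_2$.*

The formula also gives a quantitative form of Kasahara's theorem, with no smoothness assumption. Let $\mathcal K(S,B)$ be the set of strings that vanish on $(-\infty,0)$ and have a point $b\le B$ with $M(b)=S$ and $m(b)\le B$. Every regular string with $T>S$ has a translate in $\mathcal K(S,B)$ for some $B$.

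**Theorem 7 (stability).** *Let $m_1,m_2\in\mathcal K(S,B)$, and put*
$$\eta=\sup_{s\le S}|V_1(s)-V_2(s)|,\qquad\Delta(\lambda)=\big|\sigma_1[0,\lambda]-\sigma_2[0,\lambda]\big|,\qquad\delta=\int_0^\infty\frac{\Delta(\lambda)\,d\lambda}{(1+\lambda)^2}.$$
*There is a constant $C=C(S,B)$ with the following properties.*

1. *If $0<\delta\le\frac12$, then $\eta\le C/\log(1/\delta)$.*
2. *If $\sigma_1=\sigma_2$ on $[0,\Lambda]$ with $\Lambda\ge1$, then $\eta\le C\Lambda^{-1/2}$.*

*Moreover, $\mu_1(t)\le\mu_2(t+2h)+2\eta/h^2$ whenever $t,h>0$ and $t+2h\le S$. The same holds with the indices exchanged.*

*Proof.* We first record two bounds for a string in $\mathcal K(S,B)$. The coefficient of $q^k$ in $\varphi(b,-q)$ is
$$\int_{0\le y_1<\dots<y_k<b}(y_2-y_1)\cdots(b-y_k)\,dm(y_1)\cdots dm(y_k)\le\Big(\frac Bk\Big)^k\frac{B^k}{k!}\le\frac{B^{2k}}{(k!)^2}.$$
Hence $\varphi(b,-q)\le e^{2B\sqrt q}$.

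Also $\varphi(y,-1)\ge1+m(b)(y-b)_+$ and $m(b)\ge S/B$. So (1) with $x=0$ and $q=1$ gives $\int(1+\lambda)^{-1}d\sigma\le B+B/S$. In particular $\delta\le2(B+B/S)$.

Fix $s\le S$ and $\varepsilon>0$. Let $H$ be the function $H_s$ of $m_1$, and put $G=e^{-\varepsilon\lambda}H$. Then $G$ is a positive multiple of an element of $\mathcal L$. Inequality (6) for $m_2$, together with $2xy\le x^2+y^2$, gives
$$V_2(s)\ge2\big(sG(0)+G'(0)\big)-\int G^2d\sigma_2 .$$
By (9), $sG(0)+G'(0)=V_1(s)-\varepsilon H(0)$ and $\int G^2d\sigma_1\le V_1(s)$. Also $H(0)\le SB$. Hence
$$V_1(s)-V_2(s)\le2SB\varepsilon+\int G^2\,d(\sigma_2-\sigma_1).$$

For $\lambda\ge0$, the product form of $H$ gives
$$|H(\lambda)|\le H(-\lambda)\le SBe^{2B\sqrt\lambda},\qquad|H'(\lambda)|\le S\,H(-\lambda).$$
Integrate by parts, and then exchange the roles of the two strings. This yields
$$\eta\le2SB\varepsilon+2S^2B^2(S+\varepsilon)\int_0^\infty\Delta(\lambda)\,e^{4B\sqrt\lambda-2\varepsilon\lambda}\,d\lambda .$$

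Put $\beta=B+1$. Then
$$(1+\lambda)^2e^{4B\sqrt\lambda-2\varepsilon\lambda}\le e^{4\beta\sqrt\lambda-2\varepsilon\lambda}\le e^{2\beta^2/\varepsilon}.$$
For part 1, take $\varepsilon=4\beta^2/\log(1/\delta)$; the integral is then at most $\sqrt\delta$. For part 2, take $\varepsilon=4\beta/\sqrt\Lambda$; the integral is then at most $\delta e^{-4\beta\sqrt\Lambda}$.

Finally, $V_i(t+2h)-2V_i(t+h)+V_i(t)$ lies between $2h^2\mu_i(t)$ and $2h^2\mu_i(t+2h)$. These second differences for $i=1,2$ differ by at most $4\eta$, which gives the last assertion. ∎

We do not claim that these rates are optimal.

## 7. Excursions from an exit boundary

We follow the construction of [FY]. Let $\mathbf n$ be Itô's measure of positive Brownian excursions $e$, normalized by $\mathbf n(\max e>y)=1/y$. Let $L(t,y)$ be the local time of $e$, taken as the occupation density with respect to $2\,dy$.

A *speed measure* is a nonzero measure $\nu$ on $(0,\infty)$ such that
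$$\Phi(y):=\int_{(0,y]}z\,\nu(dz)<\infty\qquad(y>0).$$
Put
$$A_\nu(t)=\int L(t,y)\,\nu(dy),\qquad\zeta_\nu=A_\nu(\infty),\qquad N_\nu(t)=\mathbf n(\zeta_\nu>t).$$
If $\nu$ has full support, the image of $\mathbf n$ under $e\mapsto e\circ A_\nu^{-1}$ is the generalized excursion measure $\mathbf n_\nu$ of [FY]. Then $N_\nu$ is the tail of its lifetime $\zeta$.

The *dual string* of $\nu$ is the inverse of a distribution function of $\nu$. Its profile is $\mu(t)=\inf\{y:\Phi(y)>t\}$. This gives a bijection between speed measures and profiles with $\mu(\infty)=\infty$. Under this bijection,
$$V(s)=\int_0^\infty(s-\Phi(y))_+^2\,dy .$$
Convergence of dual strings means that $\Phi_n\to\Phi$ at continuity points. This is exactly the $\mathcal M$-convergence of [FY], so Theorem 3 gives its spectral description.

Suppose $\nu$ is finite near $0$. Then $N_\nu$ is the Lévy tail of the inverse local time of the reflecting process. Knight [Kn] and Kotani and Watanabe [KW] showed that in this case
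$$N_\nu(t)=\int e^{-t\lambda}\,\sigma(d\lambda),\tag{12}$$
where $\sigma$ is the spectral measure of the dual string. Together with Krein's theorem, this answered Itô and McKean's question [IM] of which Lévy measures occur, provided the diffusion may have gaps. It gave no general formula for the diffusion. Yano [Y] obtained the spectral description of the lifetime for exit boundaries when the Laplace transform is finite.

**Theorem 8.**

**(a)** *Identity (12) holds in $(0,\infty]$ for every speed measure. A function $N:(0,\infty)\to(0,\infty)$ equals $N_\nu$ for some $\nu$ if and only if it is completely monotone and $N(\infty)=0$. In that case $\nu$ is unique, and it is determined by*
$$\int_0^\infty(s-\Phi(y))_+^2\,dy=W(s):=\sup\ \frac{\big(s-a-\sum_kt_k\big)_+^2}{\Big[\prod_k\big(1+t_k\frac d{dt}\big)^2N\Big](2a)}.\tag{13}$$
*The supremum is over $a>0$ and finite families $t_k\ge0$.*

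**(b)** *This $\nu$ has no gaps, meaning that its support is an interval with left endpoint $0$, if and only if $W$ is $C^2$ on the interior of $\{W<\infty\}$ and $W''(0+)=0$.*

**(c)** *Suppose that $\nu_n$ and $\nu$ have full support, and that $N_{\nu_n}(t)\to N_\nu(t)<\infty$ for all $t>0$. Then $\Phi_n\to\Phi$ at continuity points. Moreover, for every $t>0$,*
$$\mathbf n_{\nu_n}(\,\cdot\mid\zeta>t)\to\mathbf n_\nu(\,\cdot\mid\zeta>t)$$
*weakly, for the uniform topology on paths.*

The existence assertion in (a) and the spectral step in (c) are closely related to [K3, Theorem 3]. Formula (13) and criterion (b) rest on Theorem 1.

The convergence theorem of [FY] assumes a tightness condition with an additional factor $\log\log(1/y)$. The next lemma shows that this factor is not needed for convergence in measure.

**Lemma 9.** *If $\Phi_n\to\Phi$ at continuity points, then every subsequence has a further subsequence along which $\sup_t|A_{\nu_n}(t)-A_\nu(t)|\to0$ holds $\mathbf n$-a.e.*

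*Proof.* Let $\rho>0$ be a continuity point of $\Phi$. For almost every path, the functions $L(t,\cdot)$, $t\ge0$, are uniformly bounded and equicontinuous on $[\rho,\infty)$, and they vanish above $\max e$. Hence the contributions of $(\rho,\infty)$ to $A_{\nu_n}(t)$ converge uniformly in $t$.

Let $y\le\rho<c$. Given $\max e>c$, the excursion is a three-dimensional Bessel process until it hits $c$, and afterwards a Brownian motion killed at $0$. Their Green functions give
$$\mathbf n\big[L(\infty,y);\ \max e>c\big]=\frac{y(1-y/c)+y}{c}\le\frac{2y}c .$$
So the contribution of $(0,\rho]$ to $\sup_t|A_{\nu_n}(t)-A_\nu(t)|$ has integral at most $2(\Phi_n(\rho)+\Phi(\rho))/c$ over $\{\max e>c\}$.

Letting $n\to\infty$ and then $\rho\to0$ gives convergence in measure on each set $\{\max e>c\}$. A diagonal argument completes the proof. ∎

**Proof of Theorem 8.** (a) We first show that
$$\mu(\infty)=1/\sigma(\{0\}).\tag{14}$$
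We have $V(s)/s^2\to\mu(\infty)$ as $s\to\infty$, and $W_\sigma(s)\le s^2/\sigma(\{0\})$. In the other direction, fix $F\in\mathcal L\cap L^2(\sigma)$. Then (3) gives $\mu(\infty)\ge\|Fe^{-a\lambda}\|^{-2}$, which tends to $1/\sigma(\{0\})$ as $a\to\infty$. This proves (14). So speed measures correspond to the spectral measures with no atom at $0$.

Next we prove (12). Let $\nu_n$ be the restriction of $\nu$ to $(1/n,\infty)$. Then (12) holds for $\nu_n$, we have $N_\nu\ge N_{\nu_n}$, and $\sigma_n\to\sigma$ vaguely. Hence $N_\nu(t)\ge\int e^{-t\lambda}d\sigma$.

For the reverse inequality, now let $\sigma_n$ be the restriction of $\sigma$ to $[0,n]$, for large $n$. By Theorems 2 and 3 and by (14), these measures belong to speed measures $\nu_n$ with $\Phi_n\to\Phi$. Taking $F=1$ in (3) shows that $\mu_n(0+)>0$. So $\nu_n$ vanishes near $0$, and (12) holds for it. Lemma 9 and Fatou's lemma give
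$$N_\nu(t)\le\lim_nN_{\nu_n}(t)=\int e^{-t\lambda}d\sigma .$$

The characterization of $N$ now follows from Bernstein's theorem, (14), and Theorem 2 with the test functions $e^{-a\lambda}$.

The denominator in (13) equals $\|e^{-a\lambda}\prod_k(1-t_k\lambda)\|^2$. It remains to check that these test functions suffice in (3). Let $F=e^{-a\lambda}\prod_{k\ge1}(1-t_k\lambda)\in\mathcal L$ and $\varepsilon>0$. By (L2) and dominated convergence,
$$\Big\|e^{-(a+\varepsilon)\lambda}\prod_{k\le p}(1-t_k\lambda)\Big\|\ \longrightarrow\ \|e^{-\varepsilon\lambda}F\|\le\|F\|\qquad(p\to\infty).$$
Each of these functions has $\tau\le\tau(F)+\varepsilon$. Letting $\varepsilon\to0$ gives $W=W_\sigma$. Theorem 1 now gives (13) and uniqueness.

(b) The gaps of $\nu$ are the intervals on which $\Phi$ is constant at a level $t<T=\Phi(\infty)$. A gap at level $0$ exists exactly when $\mu(0+)>0$. A gap at level $t>0$ exists exactly when $\mu$ jumps at $t$. Since $W''=2\mu$, the claim follows.

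(c) By (12) and the continuity theorem for Laplace transforms, $\sigma_n\to\sigma$ vaguely. Condition (T) holds with $F_n=e^{-\varepsilon\lambda}$. Theorem 3 gives $\Phi_n\to\Phi$.

Pass to a subsequence as in Lemma 9. The clock $A_\nu$ is continuous and strictly increasing during the excursion. Hence the inverse clocks converge uniformly $\mathbf n$-a.e., and so do the time-changed paths.

Since $N_\nu$ is continuous, $\mathbf n(\zeta_\nu=t)=0$. Therefore $\mathbf 1_{\{\zeta_{\nu_n}>t\}}\to\mathbf 1_{\{\zeta_\nu>t\}}$ a.e. The integrals of these indicators converge by hypothesis, so by Scheffé's lemma the indicators converge in $L^1(\mathbf n)$. This gives the weak convergence along the subsequence. Every subsequence contains such a subsequence, so the whole sequence converges. ∎

## References

* [dB] L. de Branges, *Hilbert Spaces of Entire Functions*, Prentice-Hall, 1968.
* [DM] H. Dym and H. P. McKean, *Gaussian Processes, Function Theory, and the Inverse Spectral Problem*, Academic Press, 1976.
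* [E] J. Eckhardt, Two inverse spectral problems for a class of singular Krein strings, *Int. Math. Res. Not.* 2014, 3692–3713; arXiv:1203.2271.
* [FY] P. J. Fitzsimmons and K. Yano, Time change approach to generalized excursion measures, and its application to limit theorems, arXiv:math/0608530.
* [GK] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, AMS Chelsea, 2002.
* [IM] K. Itô and H. P. McKean, *Diffusion Processes and Their Sample Paths*, Springer, 1965.
* [Ka] Y. Kasahara, Spectral theory of generalized second order differential operators and its applications to Markov processes, *Japan. J. Math.* 1 (1975).
* [Kn] F. B. Knight, Characterization of the Lévy measures of inverse local times of gap diffusion, *Seminar on Stochastic Processes 1981*, Birkhäuser.
* [K1] S. Kotani, On a generalized Sturm–Liouville operator with a singular boundary, *J. Math. Kyoto Univ.* 15 (1975); A remark to the ordering theorem of L. de Branges, ibid. 16 (1976).
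* [K2] S. Kotani, Krein's strings with singular left boundary, *Rep. Math. Phys.* 59 (2007).
* [K3] S. Kotani, Krein's strings whose spectral functions are of polynomial growth, *Kyoto J. Math.* 53 (2013). Numbering follows arXiv:1304.6786.
* [KW] S. Kotani and S. Watanabe, Krein's spectral theory of strings and generalized diffusion processes, *Lecture Notes in Math.* 923, Springer, 1982.
* [Kr] M. G. Krein, On a generalization of investigations of Stieltjes, *Dokl. Akad. Nauk SSSR* 87 (1952).
* [L] B. Ja. Levin, *Distribution of Zeros of Entire Functions*, AMS, 1980.
* [MP] N. Makarov and A. Poltoratski, Etudes for the inverse spectral problem, *J. London Math. Soc.* 108 (2023).
* [To] Y. Tourigny, Continued fraction solution of Krein's inverse problem, *Inverse Problems* 27 (2011), 085008; arXiv:1101.2989.
* [Y] K. Yano, Excursion measure away from an exit boundary of one-dimensional diffusion processes, *Publ. RIMS* 42 (2006).
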